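\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pardeg}{\operatorname{pardeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pole orders and cyclic monopole chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Harland's classification of the parabolic Higgs bundles associated with $\ZZ_{2k}$-symmetric monopole chains of charge $k$. In place of spectral curves and the Abel--Jacobi map, we use the sections whose poles are as small as possible. The symmetry forces these to obey an explicit three-term recurrence, which determines the Higgs bundle. As a by-product we obtain a normal form for each of the $k$ solutions.
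\end{abstract}

\section{Introduction}

The subject of this article is the classification of highly symmetric monopole chains. A monopole chain is a solution of the SU(2) Bogomolny equation
\[ F^A=\ast\,\mathrm{d}^A\Phi \]
on $\RR^2\times S^1$ in which $|\Phi|$ grows logarithmically, at a rate fixed by a positive integer $k$ called the charge. The Nahm transform of Cherkis and Kapustin \cite{ck} turns such a solution into a rank $k$ solution of Hitchin's equations on a cylinder. These are in turn described by certain parabolic Higgs bundles on $\CP^1$, named cylinder Higgs bundles in \cite{harland}.

The main theorem of Harland's paper \cite[theorem 10]{harland} classifies the cylinder Higgs bundles with maximal symmetry. Once a scale $|c|$ is fixed there are exactly $k$ of them, up to a natural action of $\ZZ_2\times\U(1)\times\U(1)$. They are labelled by $l=0,\ldots,k-1$, and the $l$th is invariant under a cyclic group $\ZZ_{2k}^{(2l)}$. On $\RR^2\times S^1$ this group is generated by a rotation through $\pi/k$ combined with a translation by $l/k$ of a period. The cases $l=0$ and $l=k/2$ had been constructed by Maldonado \cite{maldonado}.

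Harland's proof, which is the only earlier one known to us, has two parts. The first is a correspondence between cylinder Higgs bundles and parabolic line bundles on spectral curves. The second finds the invariant line bundles, using explicit homology cycles and holomorphic differentials, the period lattice, the Abel--Jacobi map and the calculation of a lattice index.

Our proof, which ends in theorem \ref{thm:main}, needs neither part. It is linear algebra in the space of sections with poles at $0$ and $\infty$, and the only theorem it quotes is that vector bundles on $\CP^1$ split. Take a section whose two pole orders have the least possible sum. The symmetry carries it to a sequence $e_n$ of such sections. Comparing pole orders shows that these generate all other sections and, suitably normalised, satisfy
\begin{equation}\label{eq:intro}
\phi^m e_n=e_{n+1}-e^{\pi\ii m/k}q^n e_{n-1}.
\end{equation}
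Here $\phi$ is the Higgs field, $m=\gcd(k,l)$, and $q$ is a root of unity determined by $l$. Conversely, \eqref{eq:intro} defines a Higgs bundle with the required symmetry.

Several of the ingredients have a history. Obtaining a recurrence by cancelling poles at two points is the classical method of Krichever \cite{krichever} and van Moerbeke--Mumford \cite{vmm}, and for $m=1$ equation \eqref{eq:intro} describes a periodic Jacobi matrix. Starting from an extremal section is the usual first step in proving the splitting theorem. Fredrickson and Neitzke \cite{fn} use that step, and the non-cancellation property \eqref{eq:max} below, in their study of $\CC^\ast$-fixed Higgs bundles with one irregular singularity. The closest work is \cite[section 5]{harland}, where matrices for the symmetric bundles are found on the universal cover of the cylinder by diagonalising the square of the symmetry; the number $\gcd(k,l)$ already appears there. We use a different power of the symmetry, chosen to preserve pole orders. What appears to be new is the resulting proof of proposition \ref{prop:unique}, together with the normal form \eqref{eq:intro}.

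The article is arranged as follows. Section \ref{sec:2} recalls the definitions from \cite{harland} and rewrites them in terms of pole orders. Section \ref{sec:3} constructs the symmetric bundles and proves that there are no others. Section \ref{sec:4} gives examples and comments on monopole chains. No result of \cite{harland} is used in the proofs.

\section{Higgs bundles and pole orders}
\label{sec:2}

In this section we define cylinder Higgs bundles and collect three simple facts about the poles of their sections. Throughout, $k\geq1$ is fixed, $w$ is the coordinate on $\CP^1$, and $P$ denotes either $0$ or $\infty$. The local coordinates at these points are $z_0=w$ and $z_\infty=1/w$.

\subsection{Cylinder Higgs bundles}

By a \emph{parabolic bundle} we mean a rank $k$ holomorphic bundle $E\to\CP^1$ equipped, at each $P$, with a full flag $E_P=E_P^0\supset\cdots\supset E_P^k=0$ and real weights $\alpha_P^n=\alpha_P^0+n/k$, $n\in\ZZ$. Its parabolic degree is
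\[ \pardeg E=\deg E+\sum_P\sum_{n=0}^{k-1}\alpha_P^n. \]
For $n=jk+i$ with $0\leq i<k$, let $\mathcal{E}_P^n$ be the space of germs $\sigma$ of meromorphic sections at $P$ such that $z_P^{-j}\sigma$ is holomorphic and its value at $P$ lies in $E_P^i$. These spaces decrease with $n$, successive quotients are one-dimensional, and $z_P\mathcal{E}_P^n=\mathcal{E}_P^{n+k}$. A \emph{twist} leaves $E|_{\CC^\ast}$ alone and replaces $(\mathcal{E}_P^n,\alpha_P^n)$ by $(\mathcal{E}_P^{n+n_P},\alpha_P^{n+n_P})$, for some integers $n_0,n_\infty$.

\begin{definition}[{\cite[definition 4]{harland}}]
A \emph{cylinder Higgs bundle} is a parabolic bundle $E$ with $\pardeg E=0$, together with a meromorphic section $\phi$ of $\End(E)$ that is holomorphic on $\CC^\ast$ and maps each $\mathcal{E}_P^n$ bijectively onto $\mathcal{E}_P^{n-1}$. Its class up to isomorphism and twist is an \emph{unframed} cylinder Higgs bundle.
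\end{definition}

\subsection{Pole orders}

Define the \emph{order} of a germ $\sigma\in\mathcal{E}_P^n\setminus\mathcal{E}_P^{n+1}$ to be $p_P(\sigma)=-k\alpha_P^n$, and put $p_P(0)=-\infty$. Orders are unchanged by twisting. The following properties just restate the definitions.
\begin{enumerate}
\item[P1.] The orders of the non-zero germs at $P$ lie in a single coset of $\ZZ$ in $\RR$.
\item[P2.] We have $p_P(\sigma+\tau)\leq\max\{p_P(\sigma),p_P(\tau)\}$, with equality if the two orders differ. If $\sigma,\tau\neq0$ have the same order, then $p_P(\sigma-t\tau)<p_P(\sigma)$ for a unique $t\in\CC$, and $t\neq0$.
\item[P3.] If $g$ is a meromorphic function then $p_P(g\sigma)=p_P(\sigma)-k\ord_Pg$, where $\ord_P$ is the order of vanishing.
\end{enumerate}
In particular, if $\sigma_1,\ldots,\sigma_k$ have orders that are distinct modulo $k$, then
\begin{equation}\label{eq:max}
p_P\Big(\sum_jg_j\sigma_j\Big)=\max_j\big(p_P(\sigma_j)-k\ord_Pg_j\big),
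\end{equation}
so they form a basis over the field of meromorphic germs. The condition on $\phi$ at $P$ says that it is bijective on germs and raises every order by $1$.

\begin{lemma}\label{lem:c}
Let $(E,\phi)$ be a cylinder Higgs bundle. There are constants $c_0,c_\infty\neq0$ such that
\begin{equation}\label{eq:det}
(-1)^k\det\phi=\mathrm{const}-c_0w^{-1}-c_\infty w.
\end{equation}
For any germ $\sigma\neq0$ at $P$, $c_P$ is the unique number for which $\phi^k\sigma-c_Pz_P^{-1}\sigma$ has lower order than $\phi^k\sigma$.
\end{lemma}
\begin{proof}
By P2 and P3, $\phi^k\sigma=tz_P^{-1}\sigma+\tau$ with $p_P(\tau)<p_P(\sigma)+k$, for a unique $t$, and $t\neq0$. By \eqref{eq:max}, $\tau$ has holomorphic coefficients in the basis $\sigma,\phi\sigma,\ldots,\phi^{k-1}\sigma$. In this basis $\phi$ is a companion matrix, so $(-1)^k\det\phi+t/z_P$ is holomorphic at $P$.
\end{proof}

Let $M$ be the space of meromorphic sections of $E$ that are holomorphic on $\CC^\ast$. It is a module over $\CC[w,w^{-1}]$ and is unchanged by twisting. For $\sigma\in M$ we write
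\[ p(\sigma)=(p_0(\sigma),p_\infty(\sigma)),\qquad \hgt(\sigma)=p_0(\sigma)+p_\infty(\sigma), \]
and call the latter the \emph{height}. The operators $\phi$ and $w$ add $(1,1)$ and $(-k,k)$ respectively to $p$. A non-zero section is \emph{minimal} if its height is least among the non-zero elements of $M$.

\begin{lemma}\label{lem:minimal}
The sections in $M$ span every fibre of $E$ over $\CC^\ast$. Minimal sections exist, and two minimal sections with the same value of $p$ are proportional.
\end{lemma}
\begin{proof}
Every holomorphic vector bundle on $\CP^1$ is a direct sum of line bundles $\mathcal{O}(n_j)$ \cite{grothendieck}; see \cite{hm} for an elementary proof. This gives the first statement. Looking at a non-zero component of $\sigma\in M\setminus\{0\}$, it also gives $\ord_0\sigma+\ord_\infty\sigma\leq\max_jn_j$. Since $p_P(\sigma)>-k(\alpha_P^0+\ord_P\sigma+1)$, the height is bounded below, and by P1 it attains a minimum. If $\sigma,\tau$ are minimal and $p(\sigma)=p(\tau)$, then by P2 some $\sigma-t\tau$ has smaller height, and so vanishes.
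\end{proof}

Call $f_1,\ldots,f_k\in M$ an \emph{adapted frame} if they form a frame over $\CC^\ast$ and, at each $P$, their orders are distinct modulo $k$.

\begin{lemma}\label{lem:frame}
A parabolic bundle with an adapted frame is determined, up to twist, by the numbers $p_P(f_j)$. These can be any real numbers which, for each $P$, lie in one coset of $\ZZ$ and are distinct modulo $k$. Moreover,
\begin{equation}\label{eq:pardeg}
\pardeg E=-\frac1k\sum_j\hgt(f_j).
\end{equation}
\end{lemma}
\begin{proof}
The numbers $p_P(f_j)$ fix $\alpha_P^0$ modulo $1/k$, which is precisely the freedom to twist. Then \eqref{eq:max} determines $\mathcal{E}_P^n=\{\sigma:p_P(\sigma)\leq-k\alpha_P^n\}$. Read as a definition, the same formula extends the trivial bundle over $\CC^\ast$ to a parabolic bundle with prescribed $p_P(f_j)$.

For the degree, choose integers $n_{Pj}$ with $z_P^{n_{Pj}}f_j\in\mathcal{E}_P^0\setminus\mathcal{E}_P^k$. These $k$ germs occupy different steps of the flag, so form a local frame. Hence $\deg E=-\sum_{P,j}n_{Pj}$, while the weights $\alpha_P^0,\ldots,\alpha_P^{k-1}$ are the numbers $n_{Pj}-p_P(f_j)/k$. Adding these gives \eqref{eq:pardeg}.
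\end{proof}

\section{Higgs bundles with cyclic symmetry}
\label{sec:3}

\subsection{The symmetry group}

As in \cite{harland}, the coordinate $w$ is normalised so that $c_0=c_\infty=:c$, and the group
\[ G=\ZZ_2\times\U(1)_R\times\U(1)_T \]
acts on the unframed cylinder Higgs bundles satisfying this condition. The element $(\epsilon,e^{\ii\theta},e^{2\pi\ii\chi})$ pulls back by $w\mapsto\epsilon w$, multiplies $\phi$ by $e^{\ii\theta}$, and adds $\chi$ to the weights at $0$ and $-\chi$ to those at $\infty$. The last operation adds $(-k\chi,k\chi)$ to $p$. For integer $\chi$ it is trivial up to the isomorphism $w^\chi$.

Put $\omega=e^{\pi\ii/k}$. A bundle has \emph{maximal symmetry} if the image of its stabiliser in $\ZZ_2\times\U(1)_R$ is the group generated by $(-1,\omega)$. We write $\ZZ_{2k}^{(n)}$ for the subgroup of $G$ generated by $(-1,\omega,\omega^n)$.

\begin{lemma}\label{lem:T}
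A cylinder Higgs bundle has maximal symmetry if and only if it is fixed by $(-1,\omega,e^{2\pi\ii\chi})$ for some $\chi$. For any such $\chi$, the number $l=k\chi$ is an integer and there is a linear bijection $T:M\to M$ with
\begin{equation}\label{eq:T}
Tw=-wT,\qquad \phi T=\omega T\phi,\qquad p(T\sigma)=p(\sigma)+(-l,l).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:det}, the element $(\epsilon,e^{\ii\theta},e^{2\pi\ii\chi})$ multiplies $c$ by $\epsilon e^{\ii k\theta}$. If it fixes a bundle then $\epsilon e^{\ii k\theta}=1$, so $(\epsilon,e^{\ii\theta})$ is a power of $(-1,\omega)$. This proves the first statement. For the second, let $T$ be the pull-back of sections by $w\mapsto-w$, followed by an isomorphism from the transformed bundle to the original one. Then \eqref{eq:T} holds, and $l\in\ZZ$ by P1.
\end{proof}

\subsection{Construction}

The next lemma contains the two calculations with recurrences that we need. It does not assume that $c_0=c_\infty$.

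\begin{lemma}\label{lem:rec}
Let $k=md$ with $m,d$ positive integers. Suppose that a cylinder Higgs bundle has non-zero sections $e_n\in M$, $n\in\ZZ$, with $p(e_n)=p(e_0)+(-nm,nm)$ and
\begin{equation}\label{eq:rec}
\phi^me_n=e_{n+1}-\lambda_ne_{n-1},\qquad\lambda_n\in\CC.
\end{equation}
\begin{enumerate}[(i)]
\item If a linear map $X:M\to M$ satisfies $\phi X=\xi X\phi$ and $Xe_n=t_ne_{n+j}$ with $t_n\neq0$, then $t_n=\xi^mt_{n+1}$ and $\lambda_{n+j}=\xi^{2m}\lambda_n$ for all $n$.
\item If $we_n=se_{n+d}$ for all $n$, then $c_\infty=1/s$ and $c_0=s\prod_{n=1-d}^0(-\lambda_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $e_n$ have distinct orders, so are linearly independent. Comparing coefficients in $\phi^mXe_n=\xi^mX\phi^me_n$ gives $t_n=\xi^mt_{n+1}$ and $t_n\lambda_{n+j}=\xi^mt_{n-1}\lambda_n$, which proves (i). Applying \eqref{eq:rec} $d$ times gives
\[ \phi^ke_0=e_d+\cdots+\Big(\prod_{n=1-d}^0(-\lambda_n)\Big)e_{-d}, \]
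where the omitted terms involve only $e_n$ with $|n|<d$. Since $e_d=s^{-1}we_0$ and $e_{-d}=sw^{-1}e_0$, part (ii) follows from lemma \ref{lem:c}.
\end{proof}

Given $0\leq l<k$, set
\[ m=\gcd(k,l),\qquad d=k/m,\qquad r=l/m. \]
Since $d$ and $r$ are coprime, there is a unique $q\in\CC$ with
\[ q^d=1,\qquad q^r=\omega^{2m}=e^{2\pi\ii/d}, \]
and it is a primitive $d$th root of unity. Take the trivial bundle over $\CC^\ast$ with frame $f_{i,n}$, where $0\leq i<m$ and $0\leq n<d$. Extend the notation to all $n\in\ZZ$ by $f_{i,n+d}=wf_{i,n}$, and write $e_n=f_{0,n}$. We prescribe orders and a Higgs field by
\begin{align}
p(f_{i,n})&=\big(i-nm+\tfrac{1-m}{2},\;i+nm+\tfrac{1-m}{2}\big),\label{eq:orders}\\
\phi_lf_{i,n}&=\begin{cases}f_{i+1,n}&i<m-1\\ e_{n+1}-\omega^mq^ne_{n-1}&i=m-1.\end{cases}\label{eq:model}
\end{align}
Both formulae are compatible with $f_{i,n+d}=wf_{i,n}$. For either sign, the numbers $i\pm nm$ with $0\leq i<m$ and $0\leq n<d$ are distinct modulo $k$. So lemma \ref{lem:frame} provides a parabolic bundle $E_l$ with these orders. The $f_{i,n}=\phi_l^ie_n$, with $n\in\ZZ$, are a basis for $M$ over $\CC$.

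\begin{proposition}\label{prop:exist}
The pair $(E_l,\phi_l)$ is a cylinder Higgs bundle with $c_0=c_\infty=1$. It is fixed by $\ZZ_{2k}^{(2l)}$.
\end{proposition}
\begin{proof}
The heights $2i+1-m$ of the frame vectors sum to zero, so $\pardeg E_l=0$ by \eqref{eq:pardeg}. By \eqref{eq:orders} and P2, $\phi_l$ raises both orders of each $f_{i,n}$ by exactly $1$. By \eqref{eq:max} it is therefore bijective on germs and raises all orders by $1$. Thus $(E_l,\phi_l)$ is a cylinder Higgs bundle. Any $d$ consecutive coefficients $\lambda_n=\omega^mq^n$ are the roots of $x^d+1$, so $\prod(-\lambda_n)=1$, and lemma \ref{lem:rec}(ii) gives $c_0=c_\infty=1$.

Now define
\[ Tf_{i,n}=\omega^{-i-nm}f_{i,n+r}. \]
This adds $(-l,l)$ to $p$, and $Tw=-wT$ because $\omega^{dm}=-1$. The relation $\phi_lT=\omega T\phi_l$ is immediate on $f_{i,n}$ for $i<m-1$. For $i=m-1$ it reduces to $\lambda_{n+r}=\omega^{2m}\lambda_n$, which holds by the choice of $q$. Hence $T$ defines a bundle map over $\CC^\ast$ to $(E_l,\phi_l)$ from its transform by $(-1,\omega,\omega^{2l})$. This map intertwines the Higgs fields and takes an adapted frame to an adapted frame with the same orders. By lemma \ref{lem:frame} it is an isomorphism up to twist.
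\end{proof}

\subsection{Classification}

We now show that the examples just constructed are the only ones.

\begin{proposition}\label{prop:unique}
Let $0\leq l<k$. Any unframed cylinder Higgs bundle with $c=1$ that is fixed by $\ZZ_{2k}^{(2l)}$ lies in the $\U(1)_T$-orbit of $(E_l,\phi_l)$.
\end{proposition}
\begin{proof}
Let $T$ be as in \eqref{eq:T}, and choose a minimal section $e_0$. We measure orders relative to $e_0$, writing
\[ (a(\sigma),b(\sigma))=p(\sigma)-p(e_0). \]
On $M\setminus\{0\}$ the functions $a,b$ are integer-valued and $a+b\geq0$.

The bijections $T$ and $w$ preserve height and add $(-l,l)$ and $(-k,k)$ to $(a,b)$. As $m=\gcd(k,l)$, applying their powers to $e_0$ yields, for each $n\in\ZZ$, a minimal section $e_n$ with $(a,b)=(-nm,nm)$. By lemma \ref{lem:minimal} it is unique up to scale. Therefore
\begin{equation}\label{eq:shift}
Te_n\in\CC^\ast e_{n+r},\qquad we_n\in\CC^\ast e_{n+d}.
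\end{equation}
It follows that each $e_n$ is an eigenvector of $w^{-r}T^d$. Let $U$ be the scalar multiple of this operator with $Ue_0=e_0$. It preserves $a$ and $b$, and
\[ \phi U=\eta U\phi,\qquad\text{where }\eta=\omega^d=e^{\pi\ii/m}\text{ has order }2m. \]

The key observation is that, for every non-zero $\sigma\in M$,
\begin{equation}\label{eq:key}
a\big(U\sigma-\eta^{-a(\sigma)}\sigma\big)<a(\sigma),\qquad b\big(U\sigma-\eta^{-b(\sigma)}\sigma\big)<b(\sigma).
\end{equation}
Indeed, the first inequality is unaffected by replacing $\sigma$ with $\phi\sigma$, so we may assume that $j=a(\sigma)\geq0$. By P2, $\sigma=t\phi^je_0+\tau$ with $a(\tau)<j$. The operator $U-\eta^{-j}$ annihilates $\phi^je_0$ and does not raise the order of $\tau$, as required. The second inequality is proved in the same way. We draw two consequences from \eqref{eq:key}.

First, \emph{the sections $\phi^ie_n$ with $i\geq0$ span $M$.} We argue by induction on height. Let $\sigma\neq0$ have relative orders $(a,b)$. If $a\not\equiv b\pmod{2m}$, then $\sigma$ is a linear combination of $(U-\eta^{-a})\sigma$ and $(U-\eta^{-b})\sigma$. By \eqref{eq:key}, each of these is zero or has smaller height. If $a\equiv b\pmod{2m}$, then $i=(a+b)/2\geq0$ and $n=(b-a)/2m$ are integers, and $\phi^ie_n$ has the same orders as $\sigma$. Subtracting a multiple of it from $\sigma$ lowers the height.

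Second, \emph{the $e_n$ satisfy a three-term recurrence.} By \eqref{eq:key}, an eigenvector of $U$ with relative orders $(a,b)$ has eigenvalue $\eta^{-a}=\eta^{-b}$. In particular, $Ue_n=(-1)^ne_n$. So $\phi^me_n$, $e_{n+1}$ and $e_{n-1}$ all lie in the $(-1)^{n+1}$-eigenspace. Their relative orders are, respectively,
\[ (m-nm,\;nm+m),\qquad(-m-nm,\;nm+m),\qquad(m-nm,\;nm-m). \]
By P2 there are $\mu_n,\lambda_n\in\CC^\ast$ such that both orders of
\[ \sigma=\phi^me_n-\mu_ne_{n+1}+\lambda_ne_{n-1} \]
are lower than those of $\phi^me_n$. If $\sigma\neq0$, it has the same eigenvalue as $\phi^me_n$, so each order has dropped by at least $2m$. Then $a(\sigma)+b(\sigma)\leq2m-4m<0$, which is impossible. Hence $\sigma=0$. Rescaling the $e_n$ successively, we arrange that every $\mu_n=1$, so that \eqref{eq:rec} holds.

It remains to identify the constants. By \eqref{eq:shift}, lemma \ref{lem:rec}(i) applies to $X=T$ and to $X=w$. It gives
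\[ \lambda_{n+r}=q^r\lambda_n,\qquad\lambda_{n+d}=\lambda_n,\qquad we_n=se_{n+d}, \]
with $s$ independent of $n$. The sequence $q^{-n}\lambda_n$ is thus invariant under the coprime shifts $r$ and $d$, so $\lambda_n=\lambda_0q^n$. Any $d$ consecutive $\lambda_n$ are then the roots of $x^d-\lambda_0^d$. Since $c=1$, lemma \ref{lem:rec}(ii) gives $s=1$ and $\lambda_0^d=-1$. So some $\lambda_n$ equals $\omega^m$, and after shifting the index $n$ we have $\lambda_n=\omega^mq^n$.

By the spanning property and the recurrence, the $k$ sections $f_{i,n}=\phi^ie_n$ with $0\leq i<m$ and $0\leq n<d$ generate $M$ over $\CC[w,w^{-1}]$. By lemma \ref{lem:minimal} they form a frame over $\CC^\ast$. It is adapted, because
\[ p(f_{i,n})=p(e_0)+(i-nm,\,i+nm), \]
and in it $\phi$ is given by \eqref{eq:model}. By \eqref{eq:pardeg}, the condition $\pardeg E=0$ says that $\hgt(e_0)=1-m$. Acting with $\U(1)_T$ we can make $p_0(e_0)=p_\infty(e_0)$, and then \eqref{eq:orders} holds too. By lemma \ref{lem:frame} the resulting bundle is $(E_l,\phi_l)$.
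\end{proof}

Harland's theorem now follows, with the stabilisers determined exactly.

\begin{theorem}\label{thm:main}
Fix $k\geq1$ and $|c|>0$. The unframed cylinder Higgs bundles of rank $k$ with maximal symmetry form exactly $k$ orbits of $\ZZ_2\times\U(1)_R\times\U(1)_T$. These are represented by $(E_l,|c|^{1/k}\phi_l)$ for $l=0,\ldots,k-1$, and every point of the $l$th orbit has stabiliser $\ZZ_{2k}^{(2l)}$.
\end{theorem}
\begin{proof}
Multiplying $\phi$ by a positive constant commutes with $G$, so we may take $|c|=1$. Since $G$ is abelian, stabilisers are constant on orbits. By proposition \ref{prop:exist} and lemma \ref{lem:T}, each $(E_l,\phi_l)$ has maximal symmetry. Conversely, a bundle with maximal symmetry is fixed by some $\ZZ_{2k}^{(2l)}$ with $0\leq l<k$, by lemma \ref{lem:T}. Using $\U(1)_R$ we can make $c=1$, and proposition \ref{prop:unique} then places it in the orbit of $(E_l,\phi_l)$.

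We finish by computing the stabiliser of $(E_l,\phi_l)$, which will show that the $k$ orbits are distinct. The basis vectors $f_{i,n}$ of $M$ have distinct orders at each $P$, so the order of a linear combination is the largest order of its terms. A section involving $f_{i,n}$ therefore has height at least $1-m+2i$. A section involving both $e_n$ and $e_{n'}$ has height at least $1-m+|n-n'|m$. So the minimal sections are exactly the non-zero multiples of the $e_n$.

Suppose that $(-1,\omega,e^{2\pi\ii\chi})$ fixes $(E_l,\phi_l)$. The operator supplied by lemma \ref{lem:T} preserves height, so it sends $e_n$ to a multiple of $e_{n+j}$, where $jm=k\chi$. Lemma \ref{lem:rec}(i) gives $q^j=\omega^{2m}=q^r$. Hence $j\equiv r\pmod d$, that is, $e^{2\pi\ii\chi}=\omega^{2l}$. The stabiliser thus has only one element lying over $(-1,\omega)$, so its projection to $\ZZ_2\times\U(1)_R$ is injective. The image is generated by $(-1,\omega)$, and so the stabiliser is $\ZZ_{2k}^{(2l)}$.
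\end{proof}

Any bundle fixed by a group $\ZZ_{2k}^{(n)}$ has maximal symmetry, so we also obtain:

\begin{corollary}\label{cor:main}
For fixed $k$, $l$ and $|c|>0$, the group $\ZZ_{2k}^{(2l)}$ fixes exactly one unframed cylinder Higgs bundle up to the action of $G$, and $\ZZ_{2k}^{(2l+1)}$ fixes none.
\end{corollary}

\section{Examples and monopole chains}
\label{sec:4}

When $l=0$ we have $m=k$ and $d=q=1$. The recurrence reads $\phi^ke_0=(w+w^{-1})e_0$, so $\phi_0$ is the companion matrix of $\zeta^k-w-w^{-1}$. At the other extreme, when $l$ is coprime to $k$, we have $m=1$ and $\phi_l$ is a periodic tridiagonal matrix. For $l=1$ and $k=2,3$ its matrices in the frame $e_0,\ldots,e_{k-1}$ are
\[
\begin{pmatrix}0&w+\ii\\1-\ii/w&0\end{pmatrix},\qquad
\begin{pmatrix}0&1&w\\1&0&-e^{-\pi\ii/3}\\-e^{\pi\ii/3}/w&1&0\end{pmatrix}.
\]
Their characteristic polynomials are $\zeta^k-w-w^{-1}$, in agreement with the symmetric spectral curve found in \cite{harland}.

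Corollary \ref{cor:main} translates into the statement about monopole chains in \cite[corollary 11]{harland}, by way of the Kobayashi--Hitchin correspondence \cite[theorem 5]{harland} and the Nahm transform \cite{ck}. That analytic step is separate from the classification theorem, and we have not changed it.

\end{document}
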